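\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vd}{\mathsf{d}}
\newcommand{\vo}{\mathsf{o}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Thresholds for Generic Monoids]{Sharp Density Thresholds for Generic Monoids and Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider monoids and semigroups given by $|A|^{dn}$ relations between words
of length at most $n$ over a fixed alphabet $A$. We prove that word
hyperbolicity has a sharp threshold at $d = 3/4$. For $d < 3/4$ the generic
monoid is rational, and hence is word hyperbolic and has a linear time word
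problem; for $3/4 < d < 1$ it is not word hyperbolic. For every $d < 1$ each
element has only finitely many representatives, so that the generic monoid is
torsion-free, $\mathscr{J}$-trivial and residually finite, and has solvable
word problem. When $d$ is close to $1$, however, this problem is
PSPACE-complete. The two positive statements were previously known, through
small overlap conditions, for $d < 1/4$ and $d < 1/3$ respectively.
\end{abstract}

\maketitle

\section{Introduction}

A decision problem can be very hard, or even unsolvable, although almost all
of its instances are easy. Generic-case complexity \cite{KMSS} makes this
precise by arranging the instances into a sequence of finite sets, and asking
what is true of a proportion of them which tends to $1$. The word problem for
monoids is a good example. Kambites \cite{K_generic} proved that, when the
alphabet and the number of relations are fixed, the generic presentation
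satisfies each of the \textit{small overlap conditions} $C(m)$. By a theorem
of Remmers \cite{Remmers}, the condition $C(3)$ forces every congruence class
to be finite, so the generic monoid is torsion-free and $\mathscr{J}$-trivial.
By \cite{K_one,K_two}, the condition $C(4)$ makes it rational and word
hyperbolic, with word problem solvable in linear time.

One would like to know how many relations can be imposed before these
conclusions fail. For groups such questions are posed in Gromov's
\textit{density model}, where the number of relators is exponential in their
length, and where hyperbolicity persists up to the density at which the group
collapses \cite{Gromov,Ollivier}. Blachar, Greenfeld and Shideler \cite{BGS}
have recently introduced the corresponding model for semigroups. Let us say
that $|A|^{dn}$ relations between words of length at most $n$ over an alphabet
$A$ have \textit{density} $d$; the parameter $\delta$ of \cite{BGS} is $d/2$.
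They show that the generic semigroup is trivial for $d > 1$, while for $d < 1$
it has a free subsemigroup of rank two and a hyperbolic enveloping group. They
also extend Kambites' theorem by proving $C(m)$ for $d < 1/m$. This yields
finite congruence classes and residual finiteness for $d < 1/3$ and, by
\cite{K_two}, rationality and word hyperbolicity for $d < 1/4$.

Our purpose here is to find the exact thresholds for these properties. We
prove in Theorem~\ref{thm_main} that, apart from an exponentially small
proportion of presentations:
\begin{itemize}
\item for $d < 1$ all congruence classes are finite, so the monoid is
torsion-free, $\mathscr{J}$-trivial and residually finite, with solvable word
problem;
\item for $d < 3/4$ the monoid is rational and word hyperbolic, and its word
problem is solvable in linear time;
\item for $3/4 < d < 1$ it is neither rational nor word hyperbolic; and
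\item for $d_0 < d < 1$, where $d_0 < 1$ is an absolute constant, its word
problem is PSPACE-complete.
\end{itemize}
The same holds for semigroups. Thus a generic monoid, unlike a generic group,
stops being hyperbolic well before it collapses: in the notation of
\cite{BGS}, the first happens at $\delta = 3/8$ and the second at
$\delta = 1/2$.

Small overlap theory cannot give these results, because $C(m)$ fails above
density $1/m$. Instead we follow a single letter through all the derivations
from a word. We find that every long word has letters which can be rewritten
in only a few ways. Below density $3/4$ there are pairs of such letters across
which only a bounded amount of information can pass, and this leads to finite
automata. Above density $3/4$ the presentation contains four relations which
simulate a counter. Several tools are borrowed. We count repeated relations by
multiplicity, as in the work of Gromov and Ollivier \cite{Gromov,Ollivier}; we
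use Stallings foldings \cite{Stallings}, and graphs modelled on the
hypergraphs of Ollivier and Wise \cite{OW}; and we rely on the classical
mountain climbing theorem \cite{GPY,Whittaker}. The hardness result is a
reduction from a problem of Wrochna \cite{Wrochna}.

Six sections follow. Section~\ref{sec_generic} describes the model and
isolates the one generic property, sparseness, which the positive results
need. Section~\ref{sec_thin} analyses derivations over sparse presentations.
Section~\ref{sec_splice} contains a combinatorial theorem about walks in
trees, which is applied in Section~\ref{sec_rational} to prove rationality.
Section~\ref{sec_blocks} gives the negative results, and
Section~\ref{sec_consequences} draws the conclusions together.

\section{Generic Presentations at a Given Density}\label{sec_generic}

Throughout, $A$ is a finite alphabet with $|A| \geq 2$. A presentation over
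$A$ is a sequence of relations $(u_r, v_r)$ for $1 \leq r \leq k$, and the
words $u_r$ and $v_r$ are the \textit{sides} of relation $r$. A \textit{move}
replaces a specified occurrence of one side of a specified relation by the
other side. A \textit{derivation} is a finite sequence of moves, and
$w \equiv w'$ means that some derivation leads from $w$ to $w'$.

The monoid presented is \textit{rational} \cite{Sakarovitch} if a finite
transducer computes a function $f : A^* \to A^*$ which is constant on
congruence classes and satisfies $f(w) \equiv w$. It is \textit{word
hyperbolic} \cite{DG} if, over some finite generating set, there is a regular
language $L$ representing every element such that
$$\lbrace u \# v \# w\rev \mid u, v, w \in L, \ uv \equiv w \rbrace$$
is context-free. Rational monoids and semigroups are word hyperbolic
\cite{HKOT}.

Let $k = k(n)$ be positive integers with $n^{-1} \log_{|A|} k \to d$. We call
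a property \textit{exponentially generic at density $d$} if, for every such
sequence, it fails for an exponentially small proportion of the $k$-relation
presentations whose longest side has length $n$. Constant $k$ gives the
maximum length stratification of \cite{K_generic}.

In the proofs we choose the $2k$ sides independently and uniformly from the
set $\Omega$ of words of length at most $n$, omitting the empty word in the
case of semigroups. Note that $|A|^n \leq |\Omega| \leq 2|A|^n$. Conditioning
on the presence of a side of length $n$, which has probability at least $1/2$,
gives the model above. For $d < 1$, conditioning on the absence of trivial
relations and of relations repeated in either order, which has probability
$1 - O(k|A|^{-n})$, gives the model of \cite{BGS}. So our results hold in both
models.

We first note the limit of the small overlap method; the analogous threshold
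for groups is due to Tsai \cite{Tsai}. A \textit{piece} is a word which occurs
in two different places in the sides, and $C(m)$ says that no side is a
product of fewer than $m$ pieces.

\begin{proposition}
If $m \geq 3$ and $d > 1/m$ then the failure of $C(m)$ is exponentially
generic at density $d$.
\end{proposition}
\begin{proof}
By discarding relations we may suppose that $d < 1/(m-1)$. Write
$n = l_1 + \dots + l_{m-1}$ with each $l_i \geq \lfloor n/(m-1) \rfloor$. By
the inequalities of Chebyshev and Markov, outside an event of exponentially
small probability at least $k/3$ of the words $u_r$ have length $n$, and for
each $i$ at most $k/12$ pairs of these have the same prefix of length $l_i$.
Then at least $(k/4)^{m-1}$ words of length $n$ are products of $m-1$ prefixes
of words $u_r$. The probability that no $v_r$ is among them is at most
$\exp(-k(k/4)^{m-1}/|\Omega|)$.
\end{proof}

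We now introduce a substitute for $C(m)$. A \textit{match} in a list of words
is a pair of occurrences of the same factor in entries of the list. A set of
matches generates an equivalence relation on the positions in the entries, by
identifying corresponding positions in each match. Equivalent positions carry
the same letter.

Let $0 < \eta < 1$ and let $K$ be a positive integer. A presentation with
sides of length at most $n$ is \textit{$(\eta,K)$-sparse} if the following
holds for every list of at most $K$ words of length at most $Kn$, equipped
with at most $K$ matches: whenever $2t$ of the entries are the sides of $t$
relations with distinct indices, the positions in those entries meet at least
$(1+\eta)nt$ equivalence classes.

\begin{proposition}\label{prop_sparse}
If $\eta < 1-d$ then, for every $K$, it is exponentially generic at density
$d$ to be $(\eta,K)$-sparse.
\end{proposition}
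\begin{proof}
The lengths of the entries, the locations of the matches and the designation
of $2t$ entries can be chosen in a number of ways which is polynomial in $n$.
These data determine the equivalence relation. If the designated entries meet
fewer than $(1+\eta)nt$ classes, then they can be filled with letters in at
most $|A|^{(1+\eta)nt}$ ways. The probability that some $t$ relations give one
of these fillings is at most
$$k^t \, |A|^{(1+\eta)nt} \, |A|^{-2nt} \ = \ \left( k |A|^{(\eta-1)n} \right)^t,$$
which is exponentially small.
\end{proof}

\section{Derivations over Sparse Presentations}\label{sec_thin}

In this section we show that sparseness forces many letters of every word to
be rewritten in only a few ways. We begin by choosing constants, all of which
depend only on $\eta$. Take an integer $b \geq 2$ such that
$\zeta = \eta - 1/b$ is positive, and exceeds $1/4$ if $\eta$ does. Take an
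integer $D$ so large that every real $\xi \geq \zeta D/2 - 4b$ satisfies
\begin{equation}\label{eq_D}
\xi \geq 2 \qquad \text{and, if $\eta > 1/4$,} \qquad 4(\xi - 1) > (\xi + 4b)/\zeta.
\end{equation}
Put
$$M = \lceil (3D+2b)/\eta \rceil + 2b, \quad F = M2^M, \quad \Lambda = 3D + 2b + M,$$
and $K(\eta) = 3D + 4F + 4$. For the rest of the section we fix an
$(\eta, K(\eta))$-sparse presentation.

A move \textit{covers} the positions in the occurrence which it replaces. We
follow a position through a derivation by the following rule. If a move does
not cover it, then it keeps its place in the untouched prefix or suffix. If it
is the $j$th position of the replaced side, then it becomes the $j$th position
of the new side, unless that side is too short, in which case it is
\textit{lost}. Positions which are not lost remain distinct and keep their
order, and we use the same name for a position throughout a derivation.

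Let $\Phi$ be the free group on the symbols $(r,j)$. The \textit{trace} of a
position along a derivation is the product, over the moves which cover it, of
$(r,j)$ or $(r,j)^{-1}$, according as it is the $j$th position of a replaced
$u_r$ or of a replaced $v_r$. Let $\cD$ be a non-empty set of derivations from
a word $w$, closed under initial segments. A position $p$ of $w$ is
\textit{$\cD$-thin} if no member of $\cD$ loses it, and its traces along
members of $\cD$ take at most $b$ values. These values are the vertices of a
subtree of the Cayley graph of $\Phi$, the \textit{trace tree} of $p$, whose
number of edges we denote by $c(p)$. We also allow dummy positions $0$ and
$|w|+1$, which are never covered and so are $\cD$-thin.

When $\cD$ consists of all derivations from $w$ we say simply \textit{thin}.
For thin positions $p < q$, let $e(p,q)$ be $1$ if some move of some
derivation takes place strictly between them, and $0$ otherwise. We call
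$(p,q)$ a \textit{neck} if neither is a dummy, no move ever covers both, and
$$c(p) + c(q) + 2e(p,q) \ \leq \ 7.$$

Returning to general $\cD$, a \textit{window} is a pair $p < q$ of $\cD$-thin
positions such that $q - p \leq 3Dn$ and no move of a member of $\cD$ covers
both. Fix a window, with trace trees $X$ and $Y$. Each member of $\cD$ has a
\textit{state} $(s,z,t)$, where $s$ and $t$ are the traces of $p$ and $q$, and
$z$ is the word finally lying strictly between them. Suppose $\theta$ is an
edge of $X$ or $Y$ labelled $(r,j)$. If it is in $X$, let $u_\theta$ and
$v_\theta$ be the parts of $u_r$ and $v_r$ after the $j$th letter; if it is in
$Y$, let them be the parts before the $j$th letter. A move either takes place
to the left of $p$ or the right of $q$, and preserves the state, or else makes
one of the following \textit{steps}, in one direction or the other:
\begin{align*}
\text{inner:} \quad (s, x u_r y, t) &\leftrightarrow (s, x v_r y, t); \\
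\text{left:} \quad (s, u_\theta y, t) &\leftrightarrow (s', v_\theta y, t),
 && \text{with $\theta$ from $s$ to $s'$ in $X$;} \\
\text{right:} \quad (s, x u_\theta, t) &\leftrightarrow (s, x v_\theta, t'),
 && \text{with $\theta$ from $t$ to $t'$ in $Y$.}
\end{align*}
The states and steps arising from $\cD$ form a connected graph $\Sigma$.

Let $\Sigma'$ be a connected subgraph which contains the initial state and has
at most $F+1$ steps. Make a list with an entry $z$ for each state of
$\Sigma'$, entries $u_r, v_r$ for each index $r$ used in its inner steps, and
entries $u_\theta, v_\theta$ for each $\theta$ used in its other steps. The
factorisations displayed above are expressed by at most four matches for each
step, so sparseness applies to this list. Regard the equivalence classes of
positions as the letters of a new alphabet, and write $\bar z$ for the entry
$z$ spelt in this alphabet. The factorisations still hold after this
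respelling, and the sides of any $j$ of the listed relations involve at least
$(1+\eta)nj$ of the new letters.

Regard the vertices of $X$ and of $Y$ as two further disjoint sets of letters,
called \textit{markers}. For each state $(s,z,t)$ of $\Sigma'$ draw a directed
path labelled $s \bar z t$ from a common vertex $\iota$ to a common vertex
$\tau$. Now \textit{fold}: repeatedly identify two edges which have the same
label and the same initial or the same terminal vertex. Call the resulting
graph $\Gamma$. A directed path in $\Gamma$ is determined by its label and
either of its ends. Each marker labels at most one edge, and no edge enters
$\iota$ or leaves $\tau$.

The paths of two states joined by a step share the unaltered prefix and
suffix, so the altered parts are two paths with common ends, each of length at
most $n$. We call this pair of paths, together with the relevant $r$ or
$\theta$, a \textit{cell}. The two paths are its \textit{sides}, and their
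difference as $1$-chains is its \textit{boundary}. Cells of inner steps are
\textit{inner}, and the others are \textit{outer}. Each $\theta$ gives at most
one cell, since this begins at $\iota$ or ends at $\tau$; so there are at most
$2(b-1)$ outer cells. Folding is surjective on fundamental groups
\cite{Stallings}, so the $1$-cycles of $\Gamma$ are generated by differences
of paths of states. As $\Sigma'$ is connected,
\begin{equation}\label{eq_cycles}
\text{every $1$-cycle of $\Gamma$ is an integer combination of cell boundaries.}
\end{equation}

For a set $S$ of inner cells we define an auxiliary graph $H(S)$, possibly
with loops and multiple edges. Its \textit{nodes} are the edges of $\Gamma$
which lie on cells of $S$. For each cell of $S$ and each $j$, we join the
$j$th edges of the two sides by a \textit{link} if both exist, and put a
\textit{flag} on the $j$th edge if only one exists. Altogether there are at
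most $n|S|$ links and flags. In each component, the number of nodes minus the
number of links and flags is $1$ if the component is a tree without flags, and
is at most $0$ otherwise.

\begin{lemma}\label{lemma_acyclic}
The graph $H(S)$ has at least $(1+\eta)n|S|$ nodes, and $\Gamma$ has no
directed cycle.
\end{lemma}
\begin{proof}
Let $m_r$ be the number of cells in $S$ with index $r$. Because $\Gamma$ is
folded, these cells have distinct edges at any given place in $\bar u_r$ or
$\bar v_r$. So each letter of $\bar u_r \bar v_r$ labels at least $m_r$ nodes.
Writing $R_j = \lbrace r \mid m_r \geq j \rbrace$, we see that at least
$(1+\eta)n|R_j|$ letters label $j$ or more nodes. Summing over $j \geq 1$
proves the first claim.

Suppose $\gamma$ is a directed cycle, and express it as in \eqref{eq_cycles}.
It contains no marker edge. The outer cells correspond to distinct edges of
$X$ and $Y$, and a non-zero $1$-chain in a tree has non-zero boundary, so
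every outer cell has coefficient zero. Let $S$ be the non-empty set of cells
with non-zero coefficient. By the first claim, some component $W$ of $H(S)$ is
a tree without flags. The two sides of each cell of $S$ pass through $W$
equally often, so the coefficients of $\gamma$ on $W$ sum to zero. Being
non-negative, they all vanish. But every node has a link or a flag, so $W$ has
a node of degree one. This edge of $\Gamma$ occurs exactly once in the sides
of the cells of $S$, and so its coefficient in $\gamma$ is not zero.
\end{proof}

\begin{lemma}\label{lemma_bounded}
For any window, $\Sigma$ has at most $F$ steps, and every state $(s,z,t)$
satisfies $|z| \leq \Lambda n$.
\end{lemma}
\begin{proof}
Take $\Sigma'$ as above, and suppose $\Gamma$ has $E$ edges and $N$ inner
cells. Explore $\Sigma'$ one step at a time from the initial state, whose path
has length $q-p+1$. New edges of $\Gamma$ appear only when a cell is used for
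the first time, and then at most $n$ appear. With Lemma~\ref{lemma_acyclic}
this gives
$$(1+\eta)nN \ \leq \ E \ \leq \ (3D + 2b + N)n.$$
Hence there are at most $M$ cells in all, and $E \leq \Lambda n$.

Since $\Gamma$ has no directed cycle, the path of a state is simple. So it has
length at most $E$, and the state is determined by the reduction modulo $2$ of
its $1$-chain. This chain differs from that of the initial state by a
combination of cell boundaries, so $\Sigma'$ has at most $2^M$ states. A step
is determined by its cell and the state on its $u$-side, so $\Sigma'$ has at
most $M2^M = F$ steps. Thus $\Sigma'$ cannot be chosen with $F+1$ steps. It
follows that $\Sigma$ has at most $F$ steps, and we may take
$\Sigma' = \Sigma$.
\end{proof}

\begin{lemma}\label{lemma_thin}
If $(p,q)$ is a window with $q - p \geq Dn$, then at least $2n$ positions
strictly between $p$ and $q$ are $\cD$-thin. If moreover $\eta > 1/4$ and
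$\cD$ consists of all derivations from $w$, then two of them form a neck.
\end{lemma}
\begin{proof}
Take $\Sigma' = \Sigma$, with $E$ and $N$ as before, and form $H(S)$ for the
set $S$ of all inner cells. Add the remaining edges of $\Gamma$ as isolated
nodes, and put further flags, at most $4bn$ in number, on the marker edges and
the edges of outer cells. Call a component, and each of its nodes,
\textit{good} if it is a tree with no flags and at most $b$ nodes. At least
$E - nN - 4bn$ components are trees without flags, and at most $nN/b$ of these
have $b$ or more links. So there are at least $E - (1+1/b)nN - 4bn$ good
components.

Each edge introduced by a step is flagged, or is linked to an edge of the
previous path. Hence every good component meets the path of the initial state.
Let $p_1 < \dots < p_m$ be the positions of $w$ given by the good edges of
this path. Since $E \geq (1+\eta)nN$ and $E \geq q-p \geq Dn$, we have
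\begin{equation}\label{eq_count}
m + 4bn \ \geq \ \frac{\zeta E}{1+\eta} \ \geq \ \max( \zeta nN, \ \zeta Dn/2 ).
\end{equation}
Thus \eqref{eq_D} applies to $\xi = m/n$, and in particular $m \geq 2n$.

Follow $p_i$ through a member of $\cD$, viewing it as an edge on the path of
the current state. Its component has no flags, so each move which covers it
makes an inner step and carries it along a link; it is never lost. Orient each
link from the $u$-side to the $v$-side, and label it by the appropriate
$(r,j)$. The trace of $p_i$ is then the label of a walk from a fixed node in a
tree with at most $b$ nodes, and depends only on where the walk ends. So $p_i$
is $\cD$-thin, and $c(p_i)$ is at most the number of links in its component.

We turn to the second claim. The two sides of any cell have their good edges
in the same places. By \eqref{eq_cycles}, the number of good edges on a
directed path from $\iota$ to a vertex therefore depends only on the vertex;
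call it the \textit{level}. Linked edges begin at the same level, so every
edge in the component of $p_i$ goes from level $i-1$ to level $i$. Consider an
inner cell from level $h_0$ to level $h_1$, so that $0 \leq h_1 - h_0 \leq n$.
It has at most one link in the component of $p_i$, and has one only if
$h_0 < i \leq h_1$. It arises from a move strictly between $p_i$ and $p_{i+n}$
only if $i \leq h_0 \leq h_1 < i+n$. These conditions exclude each other, and
each confines $i$ to the $n$ values with $h_1 - n < i \leq h_1$. Therefore
$$\sum_{i=1}^{m} c(p_i) + \sum_{i=1}^{m-n} e(p_i,p_{i+n}) \ \leq \ nN.$$
By \eqref{eq_count} and \eqref{eq_D} it follows that
$$\sum_{i=1}^{m-n} \big( c(p_i) + c(p_{i+n}) + 2e(p_i,p_{i+n}) \big)
\ \leq \ 2nN \ < \ 8(m-n).$$
So some term is at most $7$. No move covers all $n+1$ of the positions
$p_i, \dots, p_{i+n}$, so this term gives a neck.
\end{proof}

The lemmas assume that a window is given. An induction now shows that windows
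are always available.

\begin{theorem}\label{thm_thin}
Over an $(\eta, K(\eta))$-sparse presentation:
\begin{itemize}
\item[(i)] any $Dn$ consecutive positions of a word include a thin position,
and include a neck if $\eta > 1/4$; and
\item[(ii)] if $w \equiv w'$ then $|w'| \leq \Lambda(|w| + n)$.
\end{itemize}
\end{theorem}
\begin{proof}
By an \textit{interval} we mean a set of $Dn$ consecutive positions of $w$,
none a dummy. Suppose that every interval has at least $n$ positions which are
$\cD$-thin. Given an interval $I$, let $p$ and $q$ be the nearest $\cD$-thin
positions, possibly dummies, to its left and to its right. Then
$Dn \leq q-p \leq 3Dn$. At least $n$ positions between $p$ and $q$ are never
lost, so no move covers both. Thus $(p,q)$ is a window, and
Lemma~\ref{lemma_thin} shows that $I$ has at least $2n$ positions which are
$\cD$-thin.

If $\cD$ contains only the empty derivation then every position is $\cD$-thin.
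Adding to $\cD$ a derivation which extends an existing one by a move affects
only the positions covered by that move, and there are at most $n$ of these.
By induction and the previous paragraph, every interval has at least $2n$
positions which are $\cD$-thin, whenever $\cD$ is finite. A position which is
not thin fails to be $\cD$-thin for some finite $\cD$, and $w$ has finitely
many positions. So every interval has at least $2n$ thin positions. It
therefore lies in a window, as above, for the set of all derivations, and
Lemma~\ref{lemma_thin} gives (i).

If $|w| < Dn$ then (ii) follows from Lemma~\ref{lemma_bounded} for the window
$(0,|w|+1)$. Otherwise cover $w$ by $\lceil |w|/Dn \rceil$ intervals, and take
the corresponding windows. The first begins at $0$, the last ends at $|w|+1$,
and each begins strictly before the previous one ends. Derivations preserve
these facts. So every letter of $w'$ lies inside one of the windows, and each
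window holds at most $\Lambda n$ letters.
\end{proof}

\section{Splicing Walks in Trees}\label{sec_splice}

The parts of a word on the two sides of a neck affect each other only through
walks in the two trace trees. In this section, which makes no use of
presentations, we show that only a bounded amount of information about these
walks matters.

We view a walk of length $l$ in an undirected graph as a map from the path
$[0,l]$, whose vertices we call \textit{times}. A \textit{replay} of the walk
is its composite with a walk from $0$ to $l$ in $[0,l]$. Thus a replay goes
through the original walk from beginning to end, but may go back and forth on
the way.

\begin{lemma}\label{lemma_mountain}
The walks in a finite path can be divided into finitely many classes, so that
any two walks in the same class have a common replay.
\end{lemma}
\begin{proof}
Let the path be $[0,m]$. We use induction on $m$, the case $m=0$ being
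trivial. The mountain climbing theorem \cite{GPY,Whittaker} says that any two
walks from $0$ to $m$ have a common replay. To recall the proof, extend both
by a first edge from $-1$ and a last edge to $m+1$. Form the graph of pairs of
times at which the walks agree, two pairs being adjacent if each coordinate
differs by $1$. The initial and final pairs have degree $1$, and all others
have degree $0$, $2$ or $4$. So a simple path joins the initial pair to the
final pair, and deleting its first and last edges gives the replay.

By reversing walks and cutting them in two, the same conclusion holds for
walks which visit both $0$ and $m$, start at the same one of these, and finish
at the same one of these. Any walk which visits both $0$ and $m$ consists of a
walk of this kind, preceded and followed by walks in shorter paths: cut it at
its first and last visits to $\lbrace 0,m \rbrace$. Any other walk lies in a
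shorter path. Since replays can be concatenated, the result follows.
\end{proof}

A \textit{coupling} of finite trees $X$ and $Y$ is a finite graph $\cM$ with a
map to each of them, where each map sends an edge to an edge or collapses it
to a vertex. A walk $\mu$ in $\cM$ has projections $\mu_X$ and $\mu_Y$, in
which collapsed edges are omitted. A \textit{splice} of two walks $\mu$ and
$\tilde\mu$ with the same start and finish is a walk, again with that start
and finish, whose projections are a replay of $\mu_X$ and a replay of
$\tilde\mu_Y$. A set of walks is \textit{tame} if it can be divided into
finitely many classes so that every ordered pair of walks from one class has a
splice. We call $\cM$ tame if the set of all its walks is tame; this notion is
symmetric in $X$ and $Y$.

Suppose $\mu$ and $\tilde\mu$ have the same start and finish, and $\mu_X$ and
$\tilde\mu_X$ have a common replay. That replay is the projection of a replay
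of $\tilde\mu$, which is then a splice. Hence Lemma~\ref{lemma_mountain} gives
the following.

\begin{corollary}\label{cor_path}
A coupling of two trees, one of which is a path, is tame.
\end{corollary}

Now let $\cM$ be a subgraph of the Cartesian product of $X$ and $Y$. An edge
of one tree is \textit{open at} a vertex of the other if their product is an
edge of $\cM$. We call $\cM$ \textit{laminar} if, for any two adjacent edges
of the same tree, the sets of vertices at which they are open are nested or
disjoint.

\begin{theorem}\label{thm_tame}
If $X$ has three edges and $Y$ has at most four, then every laminar coupling
of $X$ and $Y$ is tame.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor_path} we may suppose that $X$ is a star, with centre $0$
and leaves $1, 2, 3$. The letters $i,j,l$ will denote the three leaves in some
order. A walk $\mu$ \textit{passes through} $j$ if $\mu_X$ has a subwalk
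$i,0,j,0,j,\dots,0,j,0,l$, with at least one visit to $j$. We call $\mu$
\textit{mild} if there is a leaf $j$ through which it does not pass. In that
case $\mu_X$ lifts to the path whose seven vertices map to $j,0,i,0,l,0,j$.
Applying Lemma~\ref{lemma_mountain} to the lifts shows that the set of mild
walks is tame. We fix a corresponding division of it into classes.

We shall give a rule for cutting every walk into mild segments. Walks will be
classified by whether they have just one segment, by the classes of their
first and last segments, and by the set of classes of all their segments.
Suppose $\mu$ and $\tilde\mu$ have the same data. To build a splice, we move
one pointer through the times of $\mu_X$ and another through the times of
$\tilde\mu_Y$.

\textit{Case 1: every edge of $Y$ is open at some one leaf $j$.} Cut each walk
at all times when it is over $j$; the segments are mild. For each segment of
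$\mu$ choose a segment of $\tilde\mu$ in the same class, taking the first for
the first and the last for the last, and splice these pairs in turn. Between
one pair and the next we are over $j$, so the second pointer can be moved
freely to the start of the next chosen segment. This gives a splice of $\mu$
and $\tilde\mu$.

\textit{Case 2: there is no such leaf.} Say that a vertex of $Y$ has
\textit{colour} $j$ if the edge $\lbrace 0,j \rbrace$ is open at it. Let $C$
be the set of edges of $Y$ which are open at $0$. A \textit{hub} is a walk in
$Y$ which uses only edges of $C$ and meets all three colours. Cut each walk at
all times when it is over $0$ and its $Y$-projection is within a subwalk which
is a hub.

Assume for the moment that all the segments are mild. For each segment of
$\tilde\mu$ choose one of $\mu$ in the same class, first for first and last
for last, and splice these pairs in turn. Between one pair and the next, the
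first pointer has to travel along a sequence of excursions of the form
$0,j,0$. Each can be made after moving the second pointer, within its hub, to
a vertex of colour $j$. The second pointer then returns to where it was. So
again we have a splice.

It remains to exclude a segment which passes through all three leaves. Given
such a segment, the $Y$-projection of a pass through $j$ has the form
$$\gamma_0 \lambda_1 \gamma_1 \dots \lambda_h \gamma_h,$$
where the walks $\gamma$ are made over $0$ and the walks $\lambda$ over $j$.
Here $\gamma_0$ goes from colour $i$ to colour $j$, $\gamma_h$ goes from $j$
to $l$, and the other walks $\gamma$ go from $j$ to $j$. There is no cut
during the pass. So none of the walks $\gamma$ is a hub, and some $\lambda$
uses an edge outside $C$. In particular $|C| \leq 3$.

The three passes show that any two colours $i,j$ are joined by a walk in $C$
which avoids the colour $l$. So the set of vertices of one colour is never
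contained in that of another, and by laminarity these three sets are disjoint.
By shortening the walks we obtain paths $\pi_{12}$, $\pi_{23}$, $\pi_{31}$ in
$C$, joining the indicated colours and having no coloured interior vertices.
If no two of them share an edge, then they are single edges and make up $C$.
If two share an edge, then their union is a tree with at most three edges in
which all the coloured vertices are leaves. In this case $C$ is a star with an
uncoloured centre and one leaf of each colour.

In both situations $|C| = 3$. So $Y$ has just one other edge $\nu$, and this
is open at $1$, $2$ and $3$ but not at $0$. Also, in both situations a walk in
$C$ which has coloured ends and is not a hub is either closed, or has the same
ends as one of the paths $\pi$. Hence, in the pass through $j$, the walks
$\gamma_1, \dots, \gamma_{h-1}$ are closed, and $\lambda_1 \dots \lambda_h$ is
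a walk which uses $\nu$ and joins the ends of colour $j$ of two of the paths
$\pi$. Thus all the ends of these paths are connected to $\nu$ by edges which
are open at some leaf. Since $Y$ is a tree, every edge of $C$ is open at some
leaf.

An edge of $C$ adjacent to $\nu$ is open at $0$ and at a leaf, so by
laminarity it is open at every leaf. At most two edges of $C$ are not adjacent
to $\nu$. If there are two, then they are adjacent to each other and are both
open at $0$, so their sets of open vertices are nested. It follows in every
event that there is a leaf at which all edges of $Y$ are open, contrary to the
hypothesis of Case~2.
\end{proof}

\section{Rationality}\label{sec_rational}

In this section we fix an $(\eta,K(\eta))$-sparse presentation with
$\eta > 1/4$. Consider a derivation $\delta$, and a neck $(p,q)$ of its first
word with $q - p < Dn$. Write that word as $xzy$, where $x$ ends with position
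$p$ and $y$ begins with position $q$, and write the last word correspondingly
as $x'z'y'$.

\begin{lemma}\label{lemma_types}
The pairs consisting of a derivation and such a neck can be divided into
finitely many types, with the following property. The type determines $z$ and
$z'$, and if
$$\delta : xzy \to x'z'y' \qquad \text{and} \qquad
\tilde\delta : \tilde x z \tilde y \to \tilde x' z' \tilde y'$$
have the same type, then there is a derivation $xz\tilde y \to x'z'\tilde y'$
which loses every position of $x$ lost by $\delta$ and every position of
$\tilde y$ lost by $\tilde\delta$.
\end{lemma}
\begin{proof}
The neck is a window, and by Lemma~\ref{lemma_bounded} its graph $\Sigma$ is a
coupling of the trace trees $X$ and $Y$. If one of these has at most two
edges, put $\cM = \Sigma$; this is tame by Corollary~\ref{cor_path}.

Otherwise one tree has three edges, the other has three or four, and there are
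no inner steps. In this case form the graph on $X \times A^* \times Y$ whose
edges are all left and right steps of the forms displayed in
Section~\ref{sec_thin}, and let $\cM$ be the component containing $\Sigma$. In
the free group on $A$, a left step multiplies the middle coordinate on the
left by $(v_\theta u_\theta^{-1})^{\pm 1}$, and a right step multiplies it on
the right by $(u_\theta^{-1} v_\theta)^{\pm 1}$. As $X$ and $Y$ are trees, the
middle coordinate of a vertex of $\cM$ is determined by the other two. So
$\cM$ is a subgraph of their Cartesian product. An edge of $X$ at $s$ is open
at $t$ exactly if $\cM$ has a vertex over $(s,t)$ whose middle coordinate has
a certain prefix. Two prefix conditions are either nested or incompatible, and
the same is true of suffix conditions. Thus $\cM$ is laminar, and is tame by
Theorem~\ref{thm_tame}.

The presentation is fixed, so there are finitely many possible trace trees,
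and by Lemma~\ref{lemma_bounded} only finitely many couplings $\cM$ arise. The
derivation $\delta$ gives a walk $\mu$ in $\cM$. We define the type to be
$\cM$ together with the class of $\mu$.

Now $\delta$ acts on the part of the word up to and including $p$ by a
sequence of rewritings. Each is either a whole move or the left half of a move
covering $p$, and the halves correspond in order to the edges of $\mu_X$.
Similarly $\tilde\delta$ acts on the part from $q$ onwards. Start from
$xz\tilde y$ and follow a splice of $\mu$ and $\tilde\mu$. An inner step is a
move in its own right. Suppose a left step crosses the $i$th edge of $\mu_X$
forwards (or backwards). By doing or undoing whole moves, bring the left part
to the form it had just before (or just after) the $i$th half. That half (or
its inverse) and the step have the same label $(r,j)^{\pm 1}$, so together
they form a move. Treat right steps in the same way using $\tilde\delta$, and
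finish by performing the remaining whole moves on both sides.

This derivation ends at $x'z'\tilde y'$. Its left part runs back and forth
through the rewritings of $\delta$ and eventually performs them all. Until a
position of $x$ is lost, its place at each stage is the same as in $\delta$.
So if $\delta$ loses it then so does the new derivation. The same applies to
$\tilde y$.
\end{proof}

\begin{theorem}\label{thm_rational}
If $\eta > 1/4$ then every $(\eta,K(\eta))$-sparse presentation defines a
rational monoid.
\end{theorem}
\begin{proof}
We use the following form of the Myhill--Nerode theorem. Suppose the
factorisations $\alpha \cdot \beta$ of the words of a language are given
finitely many labels, so that $\alpha\tilde\beta$ is in the language whenever
$\alpha \cdot \beta$ and $\tilde\alpha \cdot \tilde\beta$ have the same label.
Then the language has finitely many left quotients, and so is regular.
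Factorisations in which $\alpha$ has bounded length can be labelled by
$\alpha$ itself, so we ignore them.

Let $L_1$ be the set of words with one letter underlined, whose position is
lost by some derivation. Given a factorisation $\alpha \cdot \beta$ of such a
word, choose such a derivation. Among the last $2Dn$ letters of $\alpha$ there
are $Dn$ consecutive ones with no underlining, and by Theorem~\ref{thm_thin}
we may choose a neck among them. As the label take those $2Dn$ letters with
any underlining, the location of the neck in them, the type, and whether the
underlined letter is in $\alpha$. If two factorisations have the same label
then, in the notation of Lemma~\ref{lemma_types}, $\alpha\tilde\beta$ is
$xz\tilde y$ with exactly one letter underlined. This letter is either in $x$
and lost by $\delta$, or in $\tilde y$ and lost by $\tilde\delta$. So $L_1$ is
regular.

Call a position \textit{permanent} if no derivation loses it. A derivation
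from $w$ to $w'$ carries permanent positions to permanent positions in order,
and so does its reverse. Hence it carries the $i$th permanent position of $w$
to the $i$th of $w'$. Append an end symbol to $w$, and cut the result after
each permanent position. Thin positions are permanent, so the segments have
length at most $Dn$. We regard them as letters of a finite alphabet $B$, and
call the resulting word $\kappa(w) \in B^*$. Equivalent words have codes
$\kappa(w)$ of the same length. The language $\kappa(A^*)$ is regular, since
the condition that the cuts occur at exactly the permanent positions is
obtained from $L_1$ by Boolean operations, morphisms and inverse morphisms. In
particular, $\kappa$ and its inverse are computed by finite transducers.

Next let
$$L_2 \ = \ \lbrace (\kappa(w),\kappa(w')) \mid w \equiv w' \rbrace \ \subseteq \ (B \times B)^*.$$
Given a factorisation $(\alpha,\alpha') \cdot (\beta,\beta')$ of a member,
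choose a derivation from $w$ to $w'$, and a neck with $q-p < Dn$ within the
last $Dn+1$ segments of $\alpha$. The positions of the neck are the ends of
two of these segments, and are carried to the ends of the corresponding
segments of $\alpha'$. As the label take the last $Dn+1$ segments of $\alpha$
and of $\alpha'$, the location of the neck, the type, and the states reached
on $\alpha$ and $\alpha'$ by a deterministic automaton for $\kappa(A^*)$. If
two factorisations have the same label, then $\alpha\tilde\beta$ and
$\alpha'\tilde\beta'$ lie in $\kappa(A^*)$. They are the codes of $xz\tilde y$
and $x'z'\tilde y'$, which are equivalent by Lemma~\ref{lemma_types}. So $L_2$
is regular.

Lexicographic comparison of words of equal length is a regular condition.
Hence so is the condition that $(\alpha,\alpha') \in L_2$ and $\alpha'$ is
lexicographically least with this property. This defines a function
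$g : \alpha \mapsto \alpha'$ which is computed by a finite transducer, and
$f = \kappa^{-1} \circ g \circ \kappa$ is as required.
\end{proof}

\section{Simulation at High Density}\label{sec_blocks}

We now show that dense presentations contain small sets of relations with
prescribed behaviour. A \textit{block system} consists of a finite tree with
vertex set $V$ and at least one edge, together with the following data. Each
vertex $s$ has a \textit{left colour} $\lambda(s)$ and a \textit{right colour}
$\rho(s)$. Each edge may require a colour on the left, and may require a
colour on the right. A \textit{block move} in a word over $V$ replaces a
letter by an adjacent vertex of the tree, provided the requirements of that
edge are met. A requirement on the left is met if there is a preceding letter
with that right colour, and one on the right if there is a following letter
with that left colour.

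A presentation \textit{realises} the system if there are distinct words
$W_s \in A^*$ of equal length, one for each $s \in V$, such that the moves
applicable to any word $W_{s_1} \dots W_{s_l}$ are exactly those given by the
block moves of $s_1 \dots s_l$.

\begin{proposition}\label{prop_realise}
If a block system has $t$ edges and $1 - 1/t < d < 1$, then it is
exponentially generic at density $d$ to realise it.
\end{proposition}
\begin{proof}
Identify the colours with distinct words of a fixed length $c$. A
\textit{block} for $s$ is a word $W_s = \lambda(s) x \rho(s)$ with
$|x| = n - 4c$. Orient the edges. For an edge $e$ from $s$ to $s'$ we seek the
relation
$$(l_e W_s r_e, \ l_e W_{s'} r_e),$$
where $l_e$ and $r_e$ are the required colours, or are empty where there is no
requirement. Allot to the edges disjoint sets of $\lfloor k/t \rfloor$
indices. A choice of one index for each edge is a \textit{copy} if the chosen
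relations have this form for some blocks. The tree has $t+1$ vertices, so the
expected number of copies is
$$Z \ = \ \lfloor k/t \rfloor^t \, |A|^{(t+1)(n-4c)} \, |\Omega|^{-2t}
\ = \ |A|^{(td - t + 1 + o(1))n},$$
which is exponentially large.

Condition on a given choice being a copy, with given blocks. Another choice,
which differs from it at exactly $j < t$ edges, has at least $t-j+1$ of its
blocks already determined. So it is a copy with probability at most
$|A|^{jn} |A|^{-2jn}$. There are at most $2^t k^j$ such choices, and
$k \leq |A|^n$ for large $n$, so their total contribution is $O(1)$. Disjoint
choices are independent. The variance of the number of copies is therefore
$O(Z)$, and there are at least $Z/2$ copies with probability $1 - O(1/Z)$.

Call a copy \textit{spoilt} if a word of length $\lfloor n/3 \rfloor$ occurs
in two different places in its blocks, or if a side of a relation outside the
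copy occurs in a product of its blocks. Given that a choice is a copy, its
blocks are independent and uniform apart from boundedly many letters. So the
first event has probability $O(n^2 |A|^{-n/3})$, by the usual count of words
with a repeated factor \cite{K_generic}. The products of blocks have only
$O(n^2)$ factors of length at most $n$, so the second has probability
$O(k n^2 |A|^{-n})$. By Markov's inequality, outside an event of exponentially
small probability there is a copy which is not spoilt.

For such a copy, and large $n$, an occurrence of a block in a product of
blocks overlaps one of the factors in at least $n/3$ letters, and so coincides
with it. No other relations apply. Hence the system is realised.
\end{proof}

\begin{theorem}\label{thm_nothyp}
There is a block system with four edges such that no presentation realising it
defines a word hyperbolic monoid or semigroup.
\end{theorem}
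\begin{proof}
Take the star with centre $\vo$ and leaves $\va, \vb, \vc, \vd$. Give the
leaves the colours $(\lambda,\rho) = (0,1)$, $(1,0)$, $(1,1)$ and $(0,0)$
respectively, and give $\vo$ a third colour on both sides. The edge from $\vo$
to $s$ requires $\rho(s)$ on the left if $s \in \lbrace \va,\vb \rbrace$, and
requires $\lambda(s)$ on the right if $s \in \lbrace \vc,\vd \rbrace$. We
write $\equiv$ also for equivalence under block moves.

For $x \in V^*$, let $s_1 \dots s_l$ be the result of deleting every $\vo$,
and put
$$h(x) \ = \ \sum_{i=1}^{l} \lambda(s_i)\rho(s_i) - \sum_{i=1}^{l-1} \rho(s_i)\lambda(s_{i+1}).$$
This is unchanged by inserting a letter just after one with the same right
colour, or just before one with the same left colour. So block moves preserve
$h$, as well as length. Appending a letter changes $h$ by at most $1$.

We have $\vc\vo^j\vb \equiv \vc^{j+1}\vb \equiv \vo^{j+1}\vb$, by working
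first from right to left and then from left to right. In the same way
$$\vd\vo^j\vb \equiv \vd\vo^{j+1}, \qquad \vd\vo^j\va \equiv \vo^{j+1}\va,
\qquad \vc\vo^j\va \equiv \vc\vo^{j+1}.$$
Using these four rules in rotation, from the middle outwards, we obtain
\begin{equation}\label{eq_cancel}
(\vd\vc)^m \cdot (\vb\va)^m \ \equiv \ \vo^{4m-1} \cdot \va
\end{equation}
for all $m \geq 1$. None of the four factors shown admits a block move.

Suppose a presentation realising this system is word hyperbolic, with language
$L$. Context-free languages are preserved by finite transducers, so after
substituting words for generators we may take $L \subseteq A^*$. Restrict the
multiplication table to products of blocks, read each block as a letter of
$V$, and erase the first $\#$. We obtain a context-free language $T$ of words
$x \# w\rev$ with $x \equiv w$. The four factors in \eqref{eq_cancel} are the
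only representatives of their elements, so they come from words of $L$. Hence
for each $m$ there is a single word $w$ such that $x \# w\rev \in T$ when $x$
is either side of \eqref{eq_cancel}.

Take a grammar for $T$ in Chomsky normal form, and a parse tree of a word
$x \# w\rev$. A node on the path from the root to $\#$ derives a factor
$y \# z\rev$, where $x = x_0 y$ and $w = w_0 z$. Replacing this factor by a
shortest word derived from the same non-terminal gives
$x_0 y_1 \equiv w_0 z_1$, with $y_1$ and $z_1$ of bounded length. So
$|x_0| - |w_0|$ and $h(x_0) - h(w_0)$ are bounded. A node off this path
derives a factor of bounded length, because the same replacement must preserve
the equality $|x| = |w|$. Thus $|x_0|$ increases along the path from $0$ to
$|x|$ in bounded steps. It follows that prefixes of $x$ and $w$ of equal
length have values of $h$ differing by at most a constant, which depends only
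on the grammar.

The prefixes of length $2m$ of the two sides of \eqref{eq_cancel} have $h = m$
and $h = 0$. For large $m$ these cannot both be close to the value on a prefix
of $w$.
\end{proof}

\begin{theorem}\label{thm_pspace}
There is a block system such that every presentation realising it has
PSPACE-hard word problem.
\end{theorem}
\begin{proof}
Wrochna \cite{Wrochna} proved that there are a finite alphabet $Q$ and a set
of \textit{allowed} words of length two for which the following problem is
PSPACE-complete. Call a word \textit{valid} if all its factors of length two
are allowed. Given two valid words of equal length, can one be turned into the
other through valid words, by changing one letter at a time?

Add a letter $\ast$, and allow every pair which involves it. Take the tree
with root $\vo$, whose children are the letters $s \in Q \cup \lbrace \ast
\rbrace$, and in which $s$ has a child $(x,s,y)$ for each valid word $xsy$ of
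length three. Give $(x,s,y)$ the left colour $x$ and the right colour $y$, and
give all other vertices the colour $\ast$ on both sides. The edge from $\vo$
to $s \in Q$ requires the colour $s$ on both sides. The edge from $\vo$ to
$\ast$ requires a colour which no vertex has. The other edges have no
requirements.

We claim that, for valid $w, w' \in Q^*$, block moves lead from
${\ast}w{\ast}$ to ${\ast}w'{\ast}$ exactly if $w$ can be turned into $w'$. To
change $s$ to $s'$, let both its neighbours move to children which show it the
colour $s$, and replace $s$ by $\vo$. Then let them show $s'$, replace $\vo$
by $s'$, and restore the neighbours. Conversely, given a sequence of block
moves, record at each position the child of $\vo$ whose branch it most
recently occupied. The two end positions always record $\ast$. A record
changes to $s$ only when both neighbours show the colour $s$, so the recorded
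word remains valid.
\end{proof}

\section{Consequences for Generic Monoids and Semigroups}\label{sec_consequences}

We can now prove the results announced in the introduction. Let
$d_0 = 1 - 1/t$, where $t$ is the number of edges of the block system in
Theorem~\ref{thm_pspace}.

\begin{theorem}\label{thm_main}
Let $|A| \geq 2$ and $0 \leq d < 1$. The following properties of the monoid or
semigroup presented are exponentially generic at density $d$.
\begin{itemize}
\item[(i)] Equivalent words satisfy $|w'| \leq \Lambda(|w|+n)$, where
$\Lambda$ depends only on $d$. The monoid or semigroup is infinite,
torsion-free, $\mathscr{J}$-trivial and residually finite, and its word
problem is in PSPACE.
\item[(ii)] If $d < 3/4$, it is rational. Consequently it is word hyperbolic
and asynchronously automatic, satisfies Kleene's theorem, and has a regular
language of unique normal forms and a word problem solvable in linear time.
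\item[(iii)] If $d > 3/4$, it is neither word hyperbolic nor rational.
\item[(iv)] If $d > d_0$, its word problem is PSPACE-complete.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $0 < \eta < 1-d$, with $\eta > 1/4$ if $d < 3/4$. By
Proposition~\ref{prop_sparse} we may assume that the presentation is
$(\eta,K(\eta))$-sparse. Then no side is empty, so the monoid is the semigroup
with an identity adjoined, and our arguments apply to both.

Theorem~\ref{thm_thin} gives the bound in (i), so all congruence classes are
finite. As in \cite{K_generic}, a torsion element other than the identity, or
two distinct elements each of which is a factor of the other, would give
arbitrarily long words in one class. Each element has finitely many factors,
so any two elements are separated in the finite Rees quotient by the ideal of
elements which are factors of neither. A derivation can be guessed in linear
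space, so the word problem is in PSPACE by Savitch's theorem.

Rationality in (ii) is Theorem~\ref{thm_rational}. It implies word
hyperbolicity and asynchronous automaticity by \cite{HKOT}, and Kleene's
theorem by \cite{Sakarovitch}. The normal form function $f$ has regular image.
Like every function computed by a finite transducer, it can be evaluated in
one deterministic pass in each direction \cite{Berstel}, and so in linear
time.

Parts (iii) and (iv) follow from Proposition~\ref{prop_realise},
Theorems~\ref{thm_nothyp} and~\ref{thm_pspace}, and part (i).
\end{proof}

The range in (i) is best possible, since the generic semigroup is trivial for
$d > 1$ \cite{BGS}, and (iii) shows that the constant in (ii) cannot be
increased. We make no claim at the critical density $3/4$ itself. The time and
space bounds are for each presentation separately, with constants which may
depend on it. Finally, we have not tried to minimise $d_0$. The density at
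which the word problem becomes PSPACE-complete is at least $3/4$ unless
$\mathrm{P} = \mathrm{PSPACE}$, and we do not know its value.

\begin{thebibliography}{99}

\bibitem{Berstel}
J.~Berstel.
\newblock {\em Transductions and Context-Free Languages}.
\newblock Teubner, Stuttgart, 1979.

\bibitem{BGS}
G.~Blachar, B.~Greenfeld and M.~Shideler.
\newblock Random semigroups \`a la Gromov.
\newblock arXiv:2610.39673, 2026.

\bibitem{DG}
A.~Duncan and R.~H. Gilman.
\newblock Word hyperbolic semigroups.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 136:513--524, 2004.

\bibitem{GPY}
J.~E. Goodman, J.~Pach and C.~K. Yap.
\newblock Mountain climbing, ladder moving, and the ring-width of a polygon.
\newblock {\em Amer. Math. Monthly}, 96:494--510, 1989.

\bibitem{Gromov}
M.~Gromov.
\newblock Asymptotic invariants of infinite groups.
\newblock In {\em Geometric Group Theory, Vol.~2}. Cambridge University Press, 1993.

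\bibitem{HKOT}
M.~Hoffmann, D.~Kuske, F.~Otto and R.~M. Thomas.
\newblock Some relatives of automatic and hyperbolic groups.
\newblock In {\em Semigroups, Algorithms, Automata and Languages}, pages 379--406. World Scientific, 2002.

\bibitem{K_generic}
M.~Kambites.
\newblock On generic properties of finitely presented monoids and semigroups.
\newblock arXiv:0807.1190, 2008. Published as: Generic complexity of finitely presented monoids and semigroups, {\em Comput. Complexity}, 20:21--50, 2011.

\bibitem{K_one}
M.~Kambites.
\newblock Small overlap monoids I: the word problem.
\newblock {\em J. Algebra}, 321:2187--2205, 2009.

\bibitem{K_two}
M.~Kambites.
\newblock Small overlap monoids II: automatic structures and normal forms.
\newblock {\em J. Algebra}, 321:2302--2316, 2009.

\bibitem{KMSS}
I.~Kapovich, A.~Myasnikov, P.~Schupp and V.~Shpilrain.
\newblock Generic-case complexity, decision problems in group theory, and random walks.
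\newblock {\em J. Algebra}, 264:665--694, 2003.

\bibitem{Ollivier}
Y.~Ollivier.
\newblock Sharp phase transition theorems for hyperbolicity of random groups.
\newblock {\em Geom. Funct. Anal.}, 14:595--679, 2004.

\bibitem{OW}
Y.~Ollivier and D.~T. Wise.
\newblock Cubulating random groups at density less than $1/6$.
\newblock {\em Trans. Amer. Math. Soc.}, 363:4701--4733, 2011.

\bibitem{Remmers}
J.~H. Remmers.
\newblock {\em Some algorithmic problems for semigroups: a geometric approach}.
\newblock PhD thesis, University of Michigan, 1971.

\bibitem{Sakarovitch}
J.~Sakarovitch.
\newblock Easy multiplications I. The realm of Kleene's theorem.
\newblock {\em Inform. and Comput.}, 74:173--197, 1987.

\bibitem{Stallings}
J.~R. Stallings.
\newblock Topology of finite graphs.
\newblock {\em Invent. Math.}, 71:551--565, 1983.

\bibitem{Tsai}
T.-H. Tsai.
\newblock Phase transition for the existence of van Kampen 2-complexes in random groups.
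\newblock arXiv:2210.08234, 2022.

\bibitem{Whittaker}
J.~V. Whittaker.
\newblock A mountain-climbing problem.
\newblock {\em Canad. J. Math.}, 18:873--882, 1966.

\bibitem{Wrochna}
M.~Wrochna.
\newblock Reconfiguration in bounded bandwidth and tree-depth.
\newblock {\em J. Comput. System Sci.}, 93:1--10, 2018. arXiv:1405.0847.

\end{thebibliography}

\end{document}
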